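\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\calR}{\mathcal{R}}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}
\title{A Tight Core Approximation Bound for Welfarist Committee Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Core Approximation by Welfarist Rules}
\institute{}
\maketitle

\begin{abstract}
An approval-based committee rule is welfarist if it maximizes some function of
the voters' utilities. Peters and Skowron~\cite{PS20} proved that every such rule
fails the core, and that one of them, Proportional Approval Voting (PAV),
approximates the core within a factor of $2$. They also showed that this factor is
optimal for rules that obey the Pigou--Dalton principle. However, their results
leave open whether a less egalitarian welfare function can come closer to the core.
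We show that none can. For every $\alpha<2$, every welfarist rule fails the
$\alpha$-core, even if an additive error of $o(k)$ is allowed (here, $k$ is the
committee size). The same holds for the weaker axiom of Full Justified
Representation. We make no assumptions on the welfare function. More generally, if
a fraction $s$ of the voters may propose candidates for a fraction $t$ of the
seats, then the best factor that a welfarist rule can guarantee is exactly
$1+t(1-s)/s$, and PAV attains it for all $s$ and $t$ at once. Finally, if the core
is relaxed by requiring larger coalitions, the best welfarist factor is
$\Theta(\sqrt{k})$.
\end{abstract}

\section{Introduction}
In an approval-based committee election, each voter names the candidates she finds
acceptable, and $k$ seats have to be filled on the basis of these
ballots~\cite{LS23}. A voter's utility is the number of winners she approves. A
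demanding way to express that the result is proportional is the
\emph{core}~\cite{ABC17}: a group that makes up $10\%$ of the electorate should be
unable to fill $10\%$ of the seats in a way that each of its members prefers to the
entire committee.

A standard way to design a voting rule is to fix a function of the voters'
utilities and maximize it. Rules of this kind are called \emph{welfarist}. They
include Approval Voting, the Chamberlin--Courant rule and all other Thiele rules,
as well as leximin and serial dictatorships. The welfarist rule usually associated
with proportionality is Proportional Approval Voting (PAV). Peters and
Skowron~\cite{PS20} showed that no group can use its share of the seats to give all
of its members more than twice the utility they get under PAV. They also showed
that no welfarist rule satisfies the core exactly. Thus, the best approximation
factor available to welfarist rules lies between $1$ and $2$.

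\paragraph{Beyond Egalitarian Objectives}
The factor of $2$ is known to be optimal for rules that satisfy the Pigou--Dalton
principle, i.e., that prefer a more equal distribution of the same total
utility~\cite[Theorem~5]{PS20}. Now, in the known hard instances PAV loses
precisely because it is egalitarian. A group obtains its utility cheaply, from a
few candidates that all of its members approve. As these voters are already doing
well, PAV gives the remaining seats to others. One may therefore hope to improve
on PAV by using an objective that sometimes favors voters who are well off, or one
that treats the voters asymmetrically.

\paragraph{The Role of Payments}
The question has gained interest now that the core is known to be non-empty. The
proof of Becker, Greger and Peters~\cite{BGP26} maximizes an objective over
committees \emph{together with payment systems}, so it takes into account which
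voters share which winners. The impossibility result of~\cite{PS20} shows that an
objective needs more than utilities to reach the exact core. It does not tell us
how much this extra information is worth: utilities alone might still have
sufficed for a factor very close to $1$.

\paragraph{Our Contribution}
We determine how well welfarist rules can approximate the core. Our lower bounds
apply to arbitrary welfare functions, which need not be monotone, symmetric,
separable or computable.
\begin{enumerate}
\item The optimal factor is $2$. No welfarist rule achieves a smaller factor, even
with additive error $o(k)$, and even if we only consider the objections that are
relevant for Full Justified Representation (FJR). In particular, no welfarist rule
satisfies FJR (Theorem~\ref{thm:two}).
\item PAV is optimal for each coalition size separately. Against a fraction $s$ of
the voters who propose candidates for a fraction $t$ of the seats, the optimal
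factor is $1+t(1-s)/s$ (Theorems~\ref{thm:pav} and~\ref{thm:curve}).
\item If we rule out all strict improvements, but only for coalitions that are
$\gamma$ times larger than the core requires, the optimal value of $\gamma$ is
$\Theta(\sqrt{k})$ (Theorem~\ref{thm:size}).
\end{enumerate}
All three lower bounds come from one argument. We take the utility vector that the
rule likes best among those with bounded total utility. We then construct an
election in which this vector is attainable and no committee exceeds the bound, so
that the rule has to select it. By balancing the approvals with a local search
procedure, we obtain enough room to place a strong objection in this election.

\smallskip
\noindent\textbf{Related Work.}
The core for committee elections is due to Aziz et al.~\cite{ABC17}, and
relaxations with multiplicative and additive utility error were studied by Fain et
al.~\cite{FMS18}. Peters~\cite{Pet25} showed that PAV satisfies the exact core for
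$k\le7$. Jiang et al.~\cite{JMW20} obtained a constant-factor approximation in
terms of coalition size, whereas for PAV this factor is
$\Omega(\sqrt{k})$~\cite{CJMW20}. Theorem~\ref{thm:size} extends the latter bound
from PAV to every welfarist rule. FJR was introduced in~\cite{PPS21}, and can be
satisfied in polynomial time~\cite{FP26,Teh26}. Baychkov~\cite{Bay26} recently
circumvented other impossibility results of~\cite{PS20} by subtracting a penalty
per seat from the PAV score. Our lower bounds allow the objective to depend on the
number of seats used, so they cover such rules, too (prior to any completion step).

The work closest to ours is that of Peters and Skowron~\cite{PS20}, and we use two
of their ideas. The first is to constrain a welfarist rule by presenting the same
utility vectors in different elections. The second is the shape of the objection,
which combines a few common candidates with many candidates that have little
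support. The new ingredient is the choice of an extremal vector from a family that
is closed under our construction. This is what allows us to dispense with all
assumptions on the objective. Our upper bounds refine the known analysis of PAV,
using the usual summation over swaps~\cite{ABC17,PS20,Pet25}.

\section{Preliminaries}
Let $[z]=\{1,\dots,z\}$ for a positive integer $z$, and let $x^+=\max\{x,0\}$.

\paragraph{Committee Elections}
An \emph{election} $E=(N,C,(A_i)_{i\in N},k)$ consists of:
\begin{enumerate}
\item a set of \emph{voters} $N=[n]$ and a set $C$ of $m$ \emph{candidates};
\item a \emph{ballot} $A_i\subseteq C$ for each voter $i\in N$;
\item a number of \emph{seats} $k\in[m]$.
\end{enumerate}
A \emph{committee} is a set $W\subseteq C$ with $|W|\le k$. A \emph{rule} $\calR$
maps each election to a non-empty set of \emph{winning} committees. For
$T\subseteq C$, the \emph{utility} of voter $i$ is $u_i(T)=|A_i\cap T|$, and we
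write $u(T)=(u_i(T))_{i\in N}$. The \emph{load} $\ell(c)$ of a candidate $c$ is
the number of voters who approve $c$, so that
$\sum_{i\in N}u_i(T)=\sum_{c\in T}\ell(c)$.

\paragraph{Welfarist Rules}
A rule $\calR$ is \emph{welfarist} if for all $n$, $m$ and $k$ there is a
real-valued function $g$ such that for every election $E$ with these parameters
\[
\calR(E)=\argmax_{W\subseteq C,\ |W|\le k}\ g\bigl(u(W),|W|\bigr).
\]
The definition in~\cite{PS20} maximizes a function of $u(W)$ over committees of
size exactly $k$. This is a special case of ours: $g$ has a finite domain, so we
can assign a sufficiently low value to all pairs with $|W|<k$. In particular,
\emph{PAV} is welfarist. It returns the committees of size $k$ that maximize the
score $\sum_{i\in N}H(u_i(W))$, where $H(z)=1+\frac12+\dots+\frac1z$ and $H(0)=0$.

\paragraph{The Core and Its Relaxations}
Let $\alpha\ge1$ and $\beta\ge0$. A pair $(S,T)$ with
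$\varnothing\ne S\subseteq N$ and $T\subseteq C$ is an
\emph{$(\alpha,\beta)$-objection} to a committee $W$ if
\[
u_i(T)>\alpha\cdot u_i(W)+\beta\qquad\text{for all }i\in S.
\]
It is a \emph{uniform} $(\alpha,\beta)$-objection if, moreover,
$\min_{i\in S}u_i(T)>\alpha\cdot\max_{i\in S}u_i(W)+\beta$. The pair $(S,T)$ is
\emph{affordable} if $|T|/k\le|S|/n$.

A committee is in the \emph{core} if it has no affordable $(1,0)$-objection, and it
provides \emph{FJR} if it has no affordable uniform $(1,0)$-objection. It is in the
\emph{$\alpha$-core} if no affordable pair $(S,T)$ with $S\neq\varnothing$
satisfies $u_i(T)>\max\{\alpha\cdot u_i(W),1\}$ for all $i\in S$. Thus, a committee
with an affordable $(\alpha,1)$-objection is outside the $\alpha$-core. A rule
satisfies one of these properties if all of its winning committees do, in every
election. PAV satisfies the $2$-core~\cite[Theorem~6]{PS20}.

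\begin{example}\label{ex:run}
The following election is a smaller version of the opening example
of~\cite{PS20}. There are four voters, ten candidates and $k=8$ seats, and
\begin{align*}
A_1&=\{c_1,c_2,y_1\}, & A_3&=\{c_3,c_4,c_5\},\\
A_2&=\{c_1,c_2,y_2\}, & A_4&=\{c_6,c_7,c_8\}.
\end{align*}
The committee $W=\{c_1,\dots,c_8\}$ has $u(W)=(2,2,3,3)$ and wins under PAV.
However, the voters in $S=\{1,2\}$ can afford $T=\{c_1,c_2,y_1,y_2\}$, which gives
each of them utility $3$. Hence, $W$ fails FJR and is not in the core.
\end{example}

\section{Welfarist Rules Cannot Beat the Factor of Two}\label{sec:two}
In this section, we show how to force an arbitrary welfarist rule to select a
committee that resembles the one in Example~\ref{ex:run}.

The difficulty is that we know nothing about the function $g$. As soon as we add
the candidates needed for an objection, new utility vectors become attainable, and
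$g$ may prefer any of them. We will therefore keep all attainable vectors within a
set that is fixed in advance, and start from the best vector in this set.

\paragraph{Excess}
Fix integers $p\ge1$ and $D\ge0$. The \emph{excess} of a set of candidates $X$ is
$\sum_{c\in X}(\ell(c)-p)^+$. If the excess of $C$ is at most $D$, then every
committee $W'$ satisfies
\begin{equation}\label{eq:closed}
\sum_{i\in N}u_i(W')=\sum_{c\in W'}\ell(c)\le p\,|W'|+D.
\end{equation}
Importantly, adding candidates of load at most $p$ does not change the excess.

Our first lemma is a converse to~\eqref{eq:closed}. It says that a utility vector
that obeys this bound can be realized with excess at most $D$, even if a group $S$
with small total utility has to concentrate its approvals on as few candidates as
possible.

\begin{lemma}\label{lem:balance}
Let $j\ge0$ be an integer, and suppose that $v\in\{0,\dots,j\}^n$ and
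$S\subseteq N$ satisfy
\[
\sum_{i\in N}v_i\le pj+D\qquad\text{and}\qquad\sum_{i\in S}v_i\le D.
\]
Then there are ballots over $W=\{c_1,\dots,c_j\}$ such that $u(W)=v$, each voter
$i\in S$ approves exactly $c_1,\dots,c_{v_i}$, and the excess of $W$ is at most $D$.
\end{lemma}
\begin{proof}
The case $j=0$ is trivial, so let $j\ge1$. Initially, let every voter $i\in N$
approve $c_1,\dots,c_{v_i}$. As long as some voter outside $S$ approves a candidate
$c$ but not a candidate $c'$ with $\ell(c)\ge\ell(c')+2$, move her approval from
$c$ to $c'$. Each move preserves $u(W)$ and lowers the sum of the squared loads by
$2(\ell(c)-\ell(c')-1)\ge2$, so the process terminates. Let $c^*$ be a candidate of
minimum load in the final profile.

If $\ell(c^*)\ge p$, the excess of $W$ equals $\sum_{i\in N}v_i-pj$, which is at
most $D$.

Otherwise, $\ell(c^*)\le p-1$. Consider a candidate $c$ with $\ell(c)\ge p+1$. As
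no move from $c$ to $c^*$ is available, every voter outside $S$ who approves $c$
also approves $c^*$. There are fewer than $p$ such voters, so $\ell(c)-p$ is at
most the number of voters in $S$ who approve $c$. Summing over all such $c$, we see
that the excess of $W$ is at most $\sum_{i\in S}v_i\le D$.
\qed\end{proof}

For instance, take $v=(2,2,3,3)$, $S=\{1,2\}$, $j=8$, $p=1$ and $D=4$. The ballots
of Example~\ref{ex:run}, restricted to $W$, admit no move and have excess $2$. The
candidates $y_1$ and $y_2$ have load $1$, so they can be added without increasing
the excess.

\subsection{Forcing a Committee with a Strong Objection}
The next lemma is the source of all our lower bounds. Note the order of the
quantifiers: the rule determines a vector $v$, and we choose the coalition and its
gains after seeing $v$.

\begin{lemma}\label{lem:force}
Let $\calR$ be a welfarist rule, and let $n,k,p\ge1$ and $D\ge0$ be integers. There
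is a vector $v\in\{0,\dots,k\}^n$ with $\sum_{i\in N}v_i\le pk+D$ that has the
following property. Suppose that a non-empty set $S\subseteq N$, an integer
$M\in[k]$ and integers $r_i\in\{0,\dots,M\}$, $i\in S$, satisfy
\[
\sum_{i\in S}v_i\le D\qquad\text{and}\qquad\sum_{i\in S}r_i\le pM.
\]
Then there are an election $E$ with $n$ voters and $k$ seats, a committee
$W\in\calR(E)$ with $u(W)=v$, and a set of candidates $T$ such that
\[
|T|=M+\max_{i\in S}v_i\qquad\text{and}\qquad
u_i(T)=v_i+r_i\quad\text{for all }i\in S.
\]
\end{lemma}
\begin{proof}
Let $m=2k+n$, and let $g$ be the function that $\calR$ uses for the parameters $n$,
$m$ and $k$. The set
\[
\Omega=\Bigl\{(v',j'):\ j'\in\{0,\dots,k\},\ v'\in\{0,\dots,j'\}^n,\
\sum_{i\in N}v'_i\le pj'+D\Bigr\}
\]
is finite and non-empty. Let $(v,j)$ maximize $g$ over $\Omega$.

Given $S$, $M$ and $(r_i)_{i\in S}$, we build an election whose candidate set is
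the disjoint union of three sets $W$, $Y$ and $Z$.
\begin{itemize}
\item The set $W=\{c_1,\dots,c_j\}$ and its approvals are given by
Lemma~\ref{lem:balance}.
\item The set $Y$ has $M$ candidates. We list the voters of $S$ one after another,
repeating each voter $i$ exactly $r_i$ times, and assign the entries of this list
to the candidates of $Y$ in cyclic order. As $r_i\le M$, voter $i$ is assigned to
$r_i$ distinct candidates, and these are the candidates of $Y$ that she approves.
All loads in $Y$ are at most $\lceil\sum_{i\in S}r_i/M\rceil\le p$.
\item The set $Z$ has $m-j-M\ge n$ candidates. Each of them is approved by exactly
one voter, and each voter approves at least one of them.
\end{itemize}
The excess of the entire candidate set equals that of $W$, so it is at most $D$.
By~\eqref{eq:closed}, every committee $W'$ satisfies $(u(W'),|W'|)\in\Omega$. Since
$(u(W),|W|)=(v,j)$, the choice of $(v,j)$ implies that $W$ is winning.

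Finally, let $a=\max_{i\in S}v_i$ and $T=\{c_1,\dots,c_a\}\cup Y$. A voter $i\in S$
approves $v_i$ of the candidates $c_1,\dots,c_a$ and $r_i$ candidates in $Y$, as
required.
\qed\end{proof}

To obtain our main result, we apply Lemma~\ref{lem:force} to a small group of
voters whose utilities are nearly equal and not much above the bound on the average.

\begin{theorem}\label{thm:two}
Let $\calR$ be a welfarist rule, let $J\ge4$ and $w\ge1$ be integers, and set
$k=(J+1)^3(J-1)w$. There is an election with $k$ voters and $k$ seats in which some
winning committee of $\calR$ has an affordable uniform
$\bigl(2-\frac{5}{J+1},\,w\bigr)$-objection.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:force} with $n=k$, $p=(J-1)w$ and $D=nw$. The resulting vector
satisfies $\sum_{i\in N}v_i\le nJw$. Hence, at most $nJ/(J+1)$ voters have
$v_i\ge(J+1)w$, and at least $n/(J+1)$ voters have $v_i<(J+1)w$. By the pigeonhole
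principle, there are an $h\in\{0,\dots,J\}$ and a set $S$ of exactly
\[
\frac{n}{(J+1)^2}=(J+1)(J-1)w=(J+1)p
\]
voters such that $hw\le v_i<(h+1)w$ for all $i\in S$. In particular,
$\sum_{i\in S}v_i\le|S|(J+1)w=nw/(J+1)\le D$.

Let $r_i=(J-2)w$ for each $i\in S$, and let $M=(J+1)(J-2)w$. Then $r_i\le M\le k$
and $\sum_{i\in S}r_i=pM$. Thus, the lemma provides a winning committee $W$ with
$u(W)=v$ and a set $T$ with
\[
|T|\le(J+1)(J-2)w+(J+1)w-1=|S|-1.
\]
As $n=k$, the pair $(S,T)$ is affordable. Now, let
$\alpha=2-\frac5{J+1}=1+\frac{J-4}{J+1}$. Since $h\le J$, we have
$\alpha(h+1)\le(h+1)+(J-4)$, and therefore
\[
\alpha\cdot\max_{i\in S}u_i(W)+w<\alpha(h+1)w+w\le hw+(J-2)w\le\min_{i\in S}u_i(T).
\]
Hence, $(S,T)$ is a uniform $(\alpha,w)$-objection to $W$.
\qed\end{proof}

For fixed $J$, the additive term $w$ is linear in $k$. By choosing first $J$ and
then $w$ to be large, and recalling that PAV satisfies the $2$-core, we obtain the
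following.

\begin{corollary}\label{cor:two}
There is a welfarist rule that satisfies the $\alpha$-core if and only if
$\alpha\ge2$. Moreover, if $\alpha<2$ and $\beta(k)=o(k)$, then every welfarist
rule sometimes selects a committee that has an affordable uniform
$(\alpha,\beta(k))$-objection. In particular, no welfarist rule satisfies FJR.
\end{corollary}

\subsection{On Ties and Unapproved Candidates}
Theorem~\ref{thm:two} speaks of \emph{some} winning committee. This is unavoidable,
since under a constant function $g$ every committee wins. However, the usual ways
of breaking ties do not help. If ties are broken by a fixed order on the pairs
$(u(W),|W|)$, this order can be built into $g$. Then all winning committees have
the same utility vector, and hence the same objection. Suppose instead that ties
are broken by a fixed order on committees, given by the names of their members. In
the proof of Lemma~\ref{lem:force}, choose the maximizer $(v,j)$ so that the first
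committee of size $j$ comes as early as possible in this order, and name the
candidates so that this committee is $W$. Then $W$ wins the tie.

In our elections no ballot is empty, but a member of $W$ may have no supporters. If
the model forbids this, we can add one voter who approves all candidates. Her
utility is $|W|$, so the rule induced on the other $n$ voters is again welfarist,
and Theorem~\ref{thm:two} applies to it. The objection remains affordable, because
$|T|\le|S|-1\le|S|\cdot k/(k+1)$.

\section{An Exact Trade-Off for Coalitions of Every Size}\label{sec:curve}
The coalitions in Theorem~\ref{thm:two} are a small part of the electorate. One may
ask whether some welfarist rule improves on PAV against large coalitions, or
against coalitions that claim less than their share of the seats. To answer this
question, for $s,t\in(0,1]$ we define
\[
\alpha^*(s,t)=1+\frac{t(1-s)}{s}.
\]
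This quantity is non-increasing in $s$ and non-decreasing in $t$. For a coalition
that claims exactly its share we have $\alpha^*(s,s)=2-s$.

We first show that PAV guarantees the factor $\alpha^*(s,t)$. The proof is based on
the following form of the standard swap inequality (both proofs are in the
appendix).

\begin{restatable}{lemma}{lemswap}\label{lem:swap}
Let $W$ be a PAV committee, let $S$ be a set of $sn>0$ voters, and let
$T\not\subseteq W$ be a set of at most $k$ candidates. Put $a=|T\cap W|$ and
$\tau=\frac{|T|-a}{k-a}$. Then some voter $i\in S$ satisfies
\[
\frac{u_i(T\setminus W)}{u_i(W)+1}\le
\tau\left(\frac{u_i(W\setminus T)}{u_i(W)}+\frac{1-s}{s}\right),
\]
where $0/0$ is read as $0$.
\end{restatable}

\begin{restatable}{theorem}{thmpav}\label{thm:pav}
Let $s,t\in(0,1]$. A PAV committee has no $(\alpha^*(s,t),t/s)$-objection $(S,T)$
with $|S|\ge sn$ and $|T|\le tk$.
\end{restatable}

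\noindent
No welfarist rule achieves a smaller factor, even if it is designed for a single
pair $(s,t)$ and is allowed a much larger additive error.

\begin{theorem}\label{thm:curve}
Let $s\in(0,1)$, $t\in(0,1]$ and $1\le\alpha<\alpha^*(s,t)$. There are $\delta>0$
and $k_0$ such that for every welfarist rule and every $k\ge k_0$ there is an
election with $k$ seats in which some winning committee has an
$(\alpha,\delta k)$-objection $(S,T)$ with $|S|\ge sn$ and $|T|\le tk$.
\end{theorem}
\begin{proof}
By increasing $s$ slightly, we may assume that it is rational; let $q$ be its
denominator. Fix $\rho$ with $\alpha-1<\rho<t(1-s)/s$, and then fix
$\varepsilon\in(0,s]$ with
\begin{equation}\label{eq:eps}
\frac{\rho s+\varepsilon}{1-s}<t.
\end{equation}
Put $\kappa=\rho-(\alpha-1)>0$ and $\delta=\kappa\varepsilon/2$. For
$k\ge1/\varepsilon$, apply Lemma~\ref{lem:force} with
\[
n=qk,\qquad p=(1-s)qL,\qquad D=snL,\qquad\text{where }L=\lfloor\varepsilon k\rfloor.
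\]
These are positive integers, and $pk+D=nL$.

Let $S$ consist of the $sn$ voters with the smallest entries in $v$. Then
$\sum_{i\in S}v_i\le s\sum_{i\in N}v_i\le D$. Further, each of the other $(1-s)n$
entries is at least $\max_{i\in S}v_i$, so $\max_{i\in S}v_i\le L/(1-s)$. Define
\[
M=\Bigl\lceil\frac{\rho sk}{1-s}\Bigr\rceil\qquad\text{and}\qquad
r_i=\bigl\lfloor(\alpha-1)v_i+\kappa L\bigr\rfloor\quad\text{for }i\in S.
\]
We have $M\le k$ by~\eqref{eq:eps}, and $r_i\le\rho L/(1-s)\le M$ because
$L\le sk$. Moreover,
\[
\sum_{i\in S}r_i\le(\alpha-1)snL+\kappa snL=\rho snL\le pM.
\]
Thus, the lemma provides a winning committee $W$ and a set $T$ with
\[
|T|\le\frac{\rho s+\varepsilon}{1-s}\cdot k+1\qquad\text{and}\qquad
u_i(T)>\alpha\cdot u_i(W)+\kappa L-1\quad\text{for all }i\in S.
\]
Once $k$ exceeds a threshold that depends only on $s$, $t$, $\rho$, $\kappa$ and
$\varepsilon$, we have $|T|\le tk$ by~\eqref{eq:eps}, and $\kappa L-1\ge\delta k$.
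\qed\end{proof}

\subsection{Enlarging Coalitions}\label{sec:size}
Another way to relax the core is to count every strict improvement, but to ask for
more voters per proposed candidate~\cite{CJMW20,JMW20}. Define the \emph{strength}
of a $(1,0)$-objection $(S,T)$ as
\[
\gamma(S,T)=\frac{|S|/n}{|T|/k}.
\]
A committee is in the core exactly if all of its $(1,0)$-objections have strength
below $1$, and such a committee always exists~\cite{BGP26}. In contrast, no
welfarist rule keeps the strength bounded.

\begin{theorem}\label{thm:size}
For every welfarist rule and every $k$, there is an election with $k$ seats in
which some winning committee has a $(1,0)$-objection of strength at least
$\sqrt{k/27}-1$. On the other hand, every $(1,0)$-objection to a PAV committee has
strength at most $\sqrt{k/16}+1$.
\end{theorem}
\begin{proof}
For the lower bound, let $L=\lceil\sqrt{k/3}\,\rceil$, and apply
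Lemma~\ref{lem:force} with $n=3k$, $p=2L$ and $D=kL$, so that
$\sum_{i\in N}v_i\le3kL$. Let $S$ consist of the $k$ voters with the smallest
entries in $v$. Then $\sum_{i\in S}v_i\le D$ and $\max_{i\in S}v_i\le3L/2$. Taking
$r_i=1$ for all $i\in S$ and $M=\lceil k/(2L)\rceil$, we obtain a $(1,0)$-objection
$(S,T)$ to a winning committee with
\[
|T|\le\frac{k}{2L}+1+\frac{3L}{2}\le\sqrt{3k}+\frac52.
\]
Its strength is $k/(3|T|)\ge k/(\sqrt{27k}+15/2)\ge\sqrt{k/27}-1$.

For the upper bound, let $(S,T)$ be a $(1,0)$-objection to a PAV committee $W$.
Write $s=|S|/n$, $x=|T|$ and $\gamma=sk/x$. Clearly, $T\not\subseteq W$, and we may
assume that $x\le k$, as otherwise $\gamma<1$. Take $a$, $\tau$ and $i$ from
Lemma~\ref{lem:swap}, and write $b=u_i(W)$, $y=u_i(T\setminus W)$ and
$z=u_i(W\setminus T)$. Since $i$ prefers $T$ to $W$, we have $y\ge z+1$. Since
$z\le b\le a+z$, the fraction $\frac{z+1}{b+1}$ is at least $\frac zb$ and at least
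$\frac1{a+1}$. As $\tau\le1$, it follows that
\[
\tau\cdot\frac{1-s}{s}\ge\frac{y}{b+1}-\tau\cdot\frac zb
\ge(1-\tau)\frac{z+1}{b+1}\ge\frac{1-\tau}{a+1}.
\]
Substituting $\frac{1-\tau}{\tau}=\frac{k-x}{x-a}$, we get
\[
s(k-x)\le(1-s)(a+1)(x-a)\le(1-s)\frac{(x+1)^2}{4}
\le(1-s)\Bigl(x+\frac{x^2}{4}\Bigr).
\]
Hence, $sk\le x+(1-s)x^2/4$, i.e., $\gamma-1\le(1-s)x/4$. Multiplying by
$\gamma=sk/x$ gives $\gamma(\gamma-1)\le s(1-s)k/4\le k/16$, and so
$\gamma\le\sqrt{k/16}+1$.
\qed\end{proof}

\section{Conclusion}
We have shown that the best approximation to the core that a welfarist rule can
guarantee is exactly $2$, and that PAV achieves the optimal factor for every size
of the coalition and of its proposal. Thus, the loss incurred by PAV cannot be
blamed on its egalitarian objective: every objective that sees only the utilities
and the number of winners incurs it as well. In this sense, the additional
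information used by the rule of~\cite{BGP26} is needed for any improvement on the
factor of $2$.

Our bounds on the strength of objections differ by a factor of about $1.3$, and we
do not know whether PAV has the best leading constant. It would also be interesting
to find out how little extra information suffices to get below $2$. A natural first
case is that of objectives that see the approval scores of the winners in addition
to the utilities. Our argument does not apply to them, because
Lemma~\ref{lem:balance} is free to choose these scores.

\appendix
\section{Omitted Proofs from Section~\ref{sec:curve}}

\lemswap*
\begin{proof}
Since $T\not\subseteq W$, we have $a<|T|\le k$, so $\tau$ is well defined. Consider
replacing a candidate $d\in W\setminus T$ with a candidate $c\in T\setminus W$. The
score of voter $i$ rises by $1/(u_i(W)+1)$ if she approves $c$ but not $d$, falls
by $1/u_i(W)$ if she approves $d$ but not $c$, and is unchanged otherwise. In each
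case, the change is at least
\[
\frac{u_i(\{c\})}{u_i(W)+1}-\frac{u_i(\{d\})}{u_i(W)}.
\]
No swap increases the total score. Summing over all voters and over the
$(k-a)(|T|-a)$ swaps, and dividing by $k-a$, we obtain
\[
\sum_{i\in N}\left(\frac{u_i(T\setminus W)}{u_i(W)+1}
-\tau\cdot\frac{u_i(W\setminus T)}{u_i(W)}\right)\le0.
\]
Each of the $(1-s)n$ voters outside $S$ contributes at least $-\tau$ to this sum.
Hence, the average contribution of the $sn$ voters in $S$ is at most $\tau(1-s)/s$,
and some voter in $S$ contributes no more than the average.
\qed\end{proof}

\thmpav*
\begin{proof}
Let $W$ be a PAV committee, and consider $S$ and $T$ with $|S|\ge sn$ and
$|T|\le tk$. If $T\subseteq W$, no voter prefers $T$ to $W$. Otherwise, take $\tau$
and $i$ from Lemma~\ref{lem:swap}, applied with the fraction $|S|/n\ge s$. Note
that $\tau\le|T|/k\le t\le1$. Write $b=u_i(W)$, $y=u_i(T\setminus W)$ and
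$z=u_i(W\setminus T)$. As $z\le b$, the lemma gives
\[
y\le t\Bigl(\frac zb+\frac{1-s}{s}\Bigr)(b+1)
\le z+t+\frac{t(1-s)}{s}(b+1)=z+\frac{t(1-s)}{s}\cdot b+\frac ts.
\]
Therefore, $u_i(T)=b-z+y\le\alpha^*(s,t)\cdot b+t/s$, so $(S,T)$ is not an
$(\alpha^*(s,t),t/s)$-objection.
\qed\end{proof}

\end{document}
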